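\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\ltwo}{L^2(\R^n)}
\newcommand{\hone}{H^1(\R^n)}
\newcommand{\ii}{\int_{\R^n}}
\DeclareMathOperator{\dist}{dist}

\title{\large\bf A Short Proof of Existence and Upper Semicontinuity of Attractors
for Non-autonomous Stochastic Reaction-Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of B.~Wang's theorems on the existence, uniqueness,
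periodicity and upper semicontinuity of tempered random attractors for
non-autonomous reaction-diffusion equations on $\R^n$ with linear multiplicative
noise. Asymptotic compactness follows from one weighted energy inequality and
Fatou's lemma. Upper semicontinuity follows from the same inequality and an
algebraic identity. The proof works at every noise intensity, and it does not use
two of the five original conditions on the nonlinearity.
\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior in $\ltwo$ of the
Stratonovich equation
\begin{equation}\label{spde}
\frac{\partial u}{\partial t}+\lambda u-\Delta u
=f(x,u)+g(t,x)+\alpha u\circ\frac{d\omega}{dt},
\qquad t>\tau,\quad x\in\R^n .
\end{equation}
Here $\lambda>0$, the nonlinearity $f$ is dissipative and grows polynomially, the
deterministic force $g$ may be unbounded in time, and $\alpha$ is the intensity of
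the scalar Wiener process $\omega$.

Random attractors go back to \cite{CF,FS}. On $\R^n$ they are usually constructed
with the tail estimates of \cite{W99}; see \cite{BLW} for autonomous and \cite{W12}
for non-autonomous stochastic equations. For \eqref{spde}, Wang
\cite[Theorems 6.5, 6.6 and 7.6]{W14} proved that there is a unique tempered
pullback attractor, that it is periodic when $g$ is, and that it is upper
semicontinuous as $\alpha\to0$. Extensions to $\hone$ are given in \cite{ZS}. Our
aim is to prove Wang's three theorems in full by a simpler argument.

The first difficulty is asymptotic compactness. In \cite{W14} it is deduced from
three estimates: an energy estimate, a gradient estimate obtained by testing with
the Laplacian, and a cut-off estimate for the tails. The shortest alternative known
to us is that of Krause and Wang \cite{KW} for $p$-Laplace equations on $\R^n$; see
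Gess \cite{G} for bounded domains. It replaces the gradient estimate by a bound on
the time derivative and the Aubin--Lions lemma. These give local convergence at
almost every time, and the solutions are then restarted from one such time. We keep
the idea of restarting, but note that only one time is needed, and that Fatou's
lemma supplies it. Thus neither the gradient estimate nor compactness in space-time
is required. We also replace the cut-off by a slowly varying exponential weight, so
that a single inequality controls the energy and the tails. Such weights are
classical \cite{BV,EZ,GPS}, and so is the device of selecting a good time from an
integral bound.

The second difficulty is the limit $\alpha\to0$. In \cite{W14}, solutions with
different intensities are compared by the mean value theorem, under an additional
growth condition on $\partial f/\partial s$. The gradient and tail estimates are
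then made uniform in $\alpha$, to show that the union of the attractors is
precompact. Uniform tail estimates are also used in \cite{K}. We compare solutions
through the bilinear identity \eqref{identity}, which we have not seen used for this
purpose. It bounds the error by the total variation of the energy, and the energy
inequality already controls that. The resulting convergence is uniform on bounded
sets, so the classical triangle inequality argument (compare \cite{HLR,CLR}) applies
and the union of the attractors plays no role. Apart from textbook facts, we quote
only the existence of weak solutions and the chain rule for them, which are also
taken as known in \cite{W14}.

Sections 2 and 3 contain, with proofs, the two abstract facts that we use. Section 4
lists the assumptions and defines the cocycle. In Section 5 we prove the energy
inequality and the comparison of solutions. The attractors are constructed in
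Section 6, and their upper semicontinuity is proved in Section 7.

\section{Preliminaries}

We use the framework of \cite{W12}. Let $X$ be a separable Banach space. For subsets
of $X$ write $\|S\|=\sup_{\xi\in S}\|\xi\|$ and
$\dist(S,S')=\sup_{\xi\in S}\inf_{\xi'\in S'}\|\xi-\xi'\|$. Let
$\{\theta_t\}_{t\in\R}$ be a measurable group of measure-preserving maps of a
probability space $(\Omega,\calf,P)$. We combine the two parameters by setting
\[
q=(\tau,\omega)\in Q=\R\times\Omega,\qquad \sigma_tq=(\tau+t,\theta_t\omega).
\]
A \emph{continuous cocycle} is a family of continuous maps $\Phi(t,q):X\to X$, for
$t\ge0$ and $q\in Q$, such that $\Phi(0,q)$ is the identity,
$\Phi(t+s,q)=\Phi(t,\sigma_sq)\Phi(s,q)$, and $\Phi(t,(\tau,\omega))\xi$ is
measurable in $(t,\omega,\xi)$ for each $\tau$. Its pullback maps are
\[
\Psi(t,q)=\Phi(t,\sigma_{-t}q).
\]

\begin{defn}
A family $D=\{D(q):q\in Q\}$ of nonempty bounded subsets of $X$ is \emph{tempered}
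if $e^{-ct}\|D(\sigma_{-t}q)\|\to0$ as $t\to\infty$, for all $c>0$ and $q\in Q$. Let
$\cald$ be the collection of tempered families. A family $K$ is \emph{absorbing} if,
for all $D\in\cald$ and $q\in Q$, one has
$\Psi(t,q)D(\sigma_{-t}q)\subseteq K(q)$ for all large $t$.
\end{defn}

\begin{defn}
For $D\in\cald$, a \emph{$D$-sequence at $q$} is a sequence $\Psi(t_j,q)\xi_j$ with
$t_j\to\infty$ and $\xi_j\in D(\sigma_{-t_j}q)$. The limits of the convergent ones
form the \emph{omega-limit set}
\[
\Lambda(D,q)=\bigcap_{r\ge0}\overline{\bigcup_{t\ge r}\Psi(t,q)D(\sigma_{-t}q)} .
\]
The cocycle is \emph{asymptotically compact} if, for all $D\in\cald$ and $q\in Q$,
every $D$-sequence at $q$ has a convergent subsequence.
\end{defn}

\begin{defn}
A \emph{$\cald$-complete orbit} is a map $\gamma:\R\times Q\to X$ such that, for some
$D\in\cald$ and all $s\in\R$, $t\ge0$, $q\in Q$, one has
$\gamma(s,q)\in D(\sigma_sq)$ and $\Phi(t,\sigma_sq)\gamma(s,q)=\gamma(s+t,q)$.
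\end{defn}

\begin{defn}
A \emph{$\cald$-pullback attractor} is a family $\cala\in\cald$ of compact sets that
is
\begin{itemize}
\item[(i)] invariant: $\Phi(t,q)\cala(q)=\cala(\sigma_tq)$ for all $t\ge0$ and
$q\in Q$;
\item[(ii)] attracting: $\dist(\Psi(t,q)D(\sigma_{-t}q),\cala(q))\to0$ as
$t\to\infty$, for all $D\in\cald$ and $q\in Q$;
\item[(iii)] measurable: $\omega\mapsto\dist(y,\cala(\tau,\omega))$ is
$\calf$-measurable for all $y\in X$ and $\tau\in\R$.
\end{itemize}
\end{defn}

The following criterion is known; see \cite{W12}, and \cite{CLuR} for the
deterministic case. We prove it to keep the paper self-contained.

\begin{prop}\label{exist}
Let $\Phi$ be an asymptotically compact continuous cocycle. Suppose the balls
$K(q)=\{\xi:\|\xi\|^2\le M(q)\}$ form a tempered absorbing family, with
$M(\tau,\cdot)$ measurable for each $\tau$. Then $\Phi$ has a unique
$\cald$-pullback attractor $\cala$. It satisfies $\cala(q)\subseteq K(q)$ and
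\begin{equation}\label{form}
\cala(q)=\Lambda(K,q)=\bigcup_{D\in\cald}\Lambda(D,q)
=\{\gamma(0,q):\gamma\text{ is a $\cald$-complete orbit}\}.
\end{equation}
\end{prop}

\begin{proof}
Define $\cala(q)=\bigcup_{D\in\cald}\Lambda(D,q)$. This set is nonempty and lies in
$K(q)$, so $\cala\in\cald$. Every $D$-sequence at $q$ has a subsequence converging
to a point of $\cala(q)$, which gives (ii).

Since $\Phi(t,q)\Psi(r,q)=\Psi(t+r,\sigma_tq)$, the $D$-sequences at $\sigma_tq$
are, up to finitely many terms, exactly the images under $\Phi(t,q)$ of the
$D$-sequences at $q$. Continuity therefore gives the inclusion $\subseteq$ in (i).
Extracting a convergent subsequence at $q$ gives the reverse inclusion.

By (i), every sequence in $\cala(q)$ is a $K$-sequence at $q$ with $t_j=j$. Hence it
has a subsequence converging in $\cala(q)$, and $\cala(q)$ is compact. Taking
constant sequences shows that $\cala(q)=\Lambda(K,q)$.

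The sets $S_j=\Psi(j,q)K(\sigma_{-j}q)$ contain $\cala(q)$, and
$\dist(S_j,\cala(q))\to0$. So, if $\{e_i\}$ is a dense sequence in the unit ball of
$X$, then
\[
\dist(y,\cala(q))=\lim_{j\to\infty}\dist(y,S_j)
=\lim_{j\to\infty}\inf_i
\bigl\|y-\Psi(j,q)\bigl(M(\sigma_{-j}q)^{1/2}e_i\bigr)\bigr\| .
\]
This proves (iii). A tempered invariant family lies in every attracting family of
closed sets, so the attractor is unique.

If $\gamma$ is a complete orbit in $D$, then
$\gamma(0,q)=\Psi(j,q)\gamma(-j,q)$ for all $j$, so $\gamma(0,q)\in\Lambda(D,q)$.
Conversely, pick any $y_0(q)\in\cala(q)$ for each $q$. By (i) there are
$y_j(q)\in\cala(\sigma_{-j}q)$ with $\Phi(1,\sigma_{-j}q)y_j(q)=y_{j-1}(q)$. Then
$\gamma(s,q)=\Phi(s+j,\sigma_{-j}q)y_j(q)$, for any integer $j\ge|s|$, defines a
$\cald$-complete orbit with $\gamma(0,q)=y_0(q)$.
\end{proof}

\section{A Criterion for Upper Semicontinuity}

Let $J$ be an interval and $\alpha_0\in J$. For $\alpha\in J$, let $\Phi_\alpha$ be a
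continuous cocycle with pullback maps $\Psi_\alpha$ and $\cald$-pullback attractor
$\cala_\alpha$.

\begin{prop}\label{usc}
Suppose there is $B\in\cald$ with $\cala_\alpha(q)\subseteq B(q)$ for all
$\alpha\in J$ and $q\in Q$. Suppose also that, for all $t\ge0$ and $q\in Q$,
$\Phi_\alpha(t,q)\to\Phi_{\alpha_0}(t,q)$ uniformly on bounded sets as
$\alpha\to\alpha_0$. Then $\dist(\cala_\alpha(q),\cala_{\alpha_0}(q))\to0$ as
$\alpha\to\alpha_0$, for every $q\in Q$.
\end{prop}

\begin{proof}
Invariance gives $\cala_\alpha(q)\subseteq\Psi_\alpha(t,q)B(\sigma_{-t}q)$ for every
$t\ge0$. Hence
\begin{align*}
\dist(\cala_\alpha(q),\cala_{\alpha_0}(q))
&\le\sup_{\xi\in B(\sigma_{-t}q)}\|\Psi_\alpha(t,q)\xi-\Psi_{\alpha_0}(t,q)\xi\|\\
&\quad+\dist\bigl(\Psi_{\alpha_0}(t,q)B(\sigma_{-t}q),\cala_{\alpha_0}(q)\bigr).
\end{align*}
Let first $\alpha\to\alpha_0$ and then $t\to\infty$.
\end{proof}

\section{Cocycles for Reaction-Diffusion Equations on $\R^n$}

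From now on $X=\ltwo$, with norm $\|\cdot\|$, and $\|\cdot\|_1$ is the norm of
$L^1(\R^n)$. Let $f(x,s)$ be continuous, and continuously differentiable in $s$. We
assume that, for all $x\in\R^n$ and $s\in\R$,
\begin{align}
f(x,s)s&\le-\alpha_1|s|^p+\psi_1(x),\label{f1}\\
|f(x,s)|&\le\alpha_2|s|^{p-1}+\psi_2(x),\label{f2}\\
\frac{\partial f}{\partial s}(x,s)&\le\alpha_3,\label{f3}
\end{align}
where $p>1$, $\alpha_1,\alpha_2,\alpha_3>0$, $\psi_1\in L^1(\R^n)$ and
$\psi_2\in\ltwo$. Taking $s=0$ in \eqref{f1} shows that $\psi_1\ge0$. The force
belongs to $L^2_{loc}(\R,\ltwo)$. To obtain attractors we require that, for some
$\delta\in[0,\lambda)$ and every $c>0$,
\begin{equation}\label{gcon}
\lim_{r\to-\infty}e^{cr}I(r)=0,\qquad\text{where}\quad
I(r)=\int_{-\infty}^0e^{\delta s}\|g(r+s)\|^2\,ds .
\end{equation}
Increasing $\delta$ decreases $I$, so we may assume $\delta>0$. By \eqref{gcon} and
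local integrability, $I(r)$ is finite for every $r$.

All these conditions are assumed in \cite{W14}. That paper also assumes
$\psi_1\in L^\infty(\R^n)$, a bound $|\partial f/\partial x|\le\psi_3(x)$ with
$\psi_3\in\ltwo$ and, for upper semicontinuity, a bound
$|\partial f/\partial s|\le c|s|^{p-2}+\psi_4(x)$. We use none of these.

Let $\Omega$ be the set of $\omega\in C(\R,\R)$ with $\omega(0)=0$ and
\begin{equation}\label{sublin}
\omega(s)/s\to0\quad\text{as } |s|\to\infty .
\end{equation}
This set has full Wiener measure and is invariant under the shifts
$\theta_t\omega=\omega(t+\cdot)-\omega(t)$; see \cite{A}. We give it the topology of
locally uniform convergence, the Borel $\sigma$-algebra $\calf$ and the Wiener
measure $P$.

As usual, \eqref{spde} is interpreted pathwise through the substitution
$v=e^{-\alpha\omega}u$. For an interval $[a,b]$ put
\[
\calv=L^2(a,b;\hone)\cap L^p(a,b;L^p(\R^n)),\qquad
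\calw=\{v\in\calv:v'\in\calv^*\},
\]
and let $\langle\cdot,\cdot\rangle$ be the pairing of $\hone\cap L^p(\R^n)$ with its
dual. Fix $\tau\in\R$ and a positive continuous function $z$ on $[a,b]$. We call $u$
a \emph{solution with factor $z$} if $v=zu$ belongs to $\calw$ and
\begin{equation}\label{veq}
v'(s)=z(s)N(s,u(s)),\qquad N(s,u)=\Delta u-\lambda u+f(\cdot,u)+g(\tau+s).
\end{equation}
We use two standard facts from the theory of monotone parabolic equations
\cite[Chapter 2, Section 1]{L}.
\begin{itemize}
\item[(a)] Every $v\in\calw$ belongs to $C([a,b],\ltwo)$, and $\|v\|^2$ is absolutely
continuous with derivative $2\langle v',v\rangle$.
\item[(b)] Under \eqref{f1}--\eqref{f3}, for each $\xi\in\ltwo$ there is a unique
solution with factor $z$ and $u(a)=\xi$.
\end{itemize}
To see that the theory applies in (b), put $\zeta=e^{-\alpha_3s}z$. The equation for
$w=\zeta u$ is governed by the operator
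$w\mapsto-\Delta w+(\lambda+\alpha_3)w-\zeta f(\cdot,w/\zeta)$ from $\calv$ to
$\calv^*$. It is coercive by \eqref{f1}, bounded and hemicontinuous by \eqref{f2},
and monotone by \eqref{f3}.

Given $\alpha\in\R$ and $q=(\tau,\omega)$, take $z(s)=e^{-\alpha\omega(s)}$ and
define $\Phi_\alpha(t,q)\xi=u(t)$, where $u$ is the solution with $u(0)=\xi$.
Multiplying $z$ by a positive constant does not change the solutions $u$. Hence
$\Phi_\alpha$ is the cocycle of \cite[Section 4]{W14}, written with the time origin
moved to $\tau$. For the same reason, since
$e^{-\alpha\theta_a\omega(s)}=z(a+s)/z(a)$, every solution on $[a,b]$ with this
factor satisfies
\begin{equation}\label{flow}
u(b)=\Phi_\alpha(b-a,\sigma_aq)\,u(a).
\end{equation}
This gives the cocycle identity. Lemma \ref{compare} below, whose proof does not
involve $\Phi_\alpha$, shows that $\Phi_\alpha(t,(\tau,\omega))\xi$ is continuous in
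$(\omega,\xi)$, locally uniformly in $t$. It is therefore jointly continuous in
$(t,\omega,\xi)$, and $\Phi_\alpha$ is a continuous cocycle.

\section{Energy Estimates of Solutions}

This section contains our one a priori estimate and the comparison of solutions that
follows from it. For $k\ge0$ put
\[
\rho_k(x)=\min\bigl\{1,\ e^{\sqrt{\lambda/2}\,(|x|-k)}\bigr\},\qquad
G(t,x)=2\psi_1(x)+\frac2\lambda\,g(t,x)^2 .
\]
Then $\rho_0\equiv1$, $\rho_k=1$ for $|x|\ge k$, and $\rho_k\to0$ pointwise as
$k\to\infty$. Moreover $|\nabla\rho_k|\le\sqrt{\lambda/2}\,\rho_k$ almost everywhere.

\begin{lem}\label{energy}
Assume \eqref{f1}--\eqref{f3}. Let $u$ be a solution with factor $z$, and let
$v=zu$. Then, for every $k\ge0$ and almost every $s$,
\begin{equation}\label{en}
\frac d{ds}\ii\rho_kv^2\,dx+\lambda\ii\rho_kv^2\,dx+\ii\rho_k|\nabla v|^2\,dx
\le z^2\ii\rho_kG(\tau+s,x)\,dx .
\end{equation}
\end{lem}

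\begin{proof}
The function $\rho_k^{1/2}$ is bounded and Lipschitz, so $\rho_k^{1/2}v\in\calw$. By
(a) and \eqref{veq},
\[
\frac d{ds}\ii\rho_kv^2\,dx+2\ii\rho_k\bigl(\lambda v^2+|\nabla v|^2\bigr)dx
=\ii\bigl(-2v\nabla\rho_k\cdot\nabla v+2z^2\rho_kf(x,u)u+2z\rho_kgv\bigr)dx .
\]
On the right we use $f(x,u)u\le\psi_1$ and Young's inequality in the forms
\[
2|v\nabla\rho_k\cdot\nabla v|\le\rho_k|\nabla v|^2+\frac\lambda2\rho_kv^2,
\qquad
2zgv\le\frac\lambda2v^2+\frac2\lambda z^2g^2 .
\]
This gives \eqref{en}.
\end{proof}

We next compare two solutions that have different factors.

\begin{lem}\label{compare}
Assume \eqref{f1}--\eqref{f3} and fix $\tau$. For $i=1,2$, let $u_i$ be a solution on
$[a,b]$ with factor $z_i$, and put $v_i=z_iu_i$ and
$h_i(s)=z_i(s)^2\|G(\tau+s)\|_1$. Suppose $|1-z_1/z_2|\le\varepsilon$ and
$|1-z_2/z_1|\le\varepsilon$ on $[a,b]$. Then, for all $t\in[a,b]$,
\[
e^{-2\alpha_3(t-a)}\|v_1(t)-v_2(t)\|^2\le\|v_1(a)-v_2(a)\|^2
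+\varepsilon\sum_{i=1}^2\Bigl(\|v_i(a)\|^2+2\int_a^bh_i\,ds\Bigr).
\]
\end{lem}

\begin{proof}
Put $\zeta_i=e^{-\alpha_3(s-a)}z_i$, $w_i=\zeta_iu_i$ and
$F_i=N(s,u_i)-\alpha_3u_i$, so that $w_i'=\zeta_iF_i$. Expanding both sides and using
$\zeta_1/\zeta_2=z_1/z_2$ verifies the identity
\begin{equation}\label{identity}
\begin{split}
\langle w_1'-w_2',w_1-w_2\rangle
&=\zeta_1\zeta_2\langle F_1-F_2,u_1-u_2\rangle\\
&\quad+\Bigl(1-\frac{z_2}{z_1}\Bigr)\langle w_1',w_1\rangle
+\Bigl(1-\frac{z_1}{z_2}\Bigr)\langle w_2',w_2\rangle .
\end{split}
\end{equation}
The first term on the right is nonpositive by \eqref{f3}. Writing $E_i=\|w_i\|^2$, we
obtain from (a) that
\begin{equation}\label{diff}
\frac d{ds}\|w_1-w_2\|^2\le\varepsilon\bigl(|E_1'|+|E_2'|\bigr).
\end{equation}
Lemma \ref{energy} with $k=0$ gives $(\|v_i\|^2)'\le h_i$. Since $h_i\ge0$, it follows
that $E_i'\le h_i$, and then that $|E_i'|\le2h_i-E_i'$. As $E_i(b)\ge0$, we get
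\[
\int_a^b|E_i'|\,ds\le\|v_i(a)\|^2+2\int_a^bh_i\,ds .
\]
Integrating \eqref{diff} over $(a,t)$ now proves the lemma.
\end{proof}

\section{Existence and Periodicity of Tempered Attractors}

We now verify the hypotheses of Proposition \ref{exist} for a given $\alpha\in\R$.
Fix any constant $c_0>\max\{2\|\psi_1\|_1,2/\lambda\}$ and set
\begin{equation}\label{ball}
\begin{split}
M_\alpha(q)&=c_0\int_{-\infty}^0e^{\lambda s-2\alpha\omega(s)}
\bigl(1+\|g(\tau+s)\|^2\bigr)ds,\\
K_\alpha(q)&=\{\xi\in\ltwo:\|\xi\|^2\le M_\alpha(q)\}.
\end{split}
\end{equation}
These are the balls used in \cite{W14}. By Tonelli's theorem, $M_\alpha(\tau,\cdot)$
is measurable.

\begin{lem}\label{absorb}
Assume \eqref{f1}--\eqref{gcon}. Then $K_\alpha$ is a tempered absorbing family for
$\Phi_\alpha$.
\end{lem}

\begin{proof}
Fix $q$ and let $0<\eta<\lambda-\delta$. By \eqref{sublin} there is $C$ with
$2|\alpha\omega(s)|\le C+\eta|s|$ for all $s$. For $t\ge0$ this gives
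$2|\alpha\,\theta_{-t}\omega(s)|\le2C+2\eta t+\eta|s|$, and hence
\[
M_\alpha(\sigma_{-t}q)\le c_0\,e^{2C+2\eta t}\bigl(\delta^{-1}+I(\tau-t)\bigr).
\]
So $M_\alpha$ is finite. Since $\eta$ can be taken arbitrarily small, \eqref{gcon}
shows that $K_\alpha$ is tempered.

Let $D\in\cald$. Let $u$ be a solution on $[-t,0]$ with factor $z=e^{-\alpha\omega}$
and $u(-t)\in D(\sigma_{-t}q)$, and let $v=zu$. Integrating \eqref{en} with the
integrating factor $e^{\lambda s}$ gives, for $-t\le s\le0$ and $k\ge0$,
\begin{equation}\label{main}
e^{\lambda s}\ii\rho_kv(s)^2\,dx
+\int_{-t}^se^{\lambda r}\ii\rho_k|\nabla v(r)|^2\,dx\,dr\le\beta(t)+R_k,
\end{equation}
where
\[
\beta(t)=e^{-\lambda t-2\alpha\omega(-t)}\|D(\sigma_{-t}q)\|^2,\qquad
R_k=\int_{-\infty}^0e^{\lambda r-2\alpha\omega(r)}\ii\rho_kG(\tau+r,x)\,dx\,dr .
\]
By \eqref{sublin} and the temperedness of $D$, we have $\beta(t)\to0$ as
$t\to\infty$. By the choice of $c_0$, we have $R_0<M_\alpha(q)$. Finally,
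$v(0)=u(0)=\Psi_\alpha(t,q)u(-t)$ by \eqref{flow}. Thus \eqref{main} with $k=0$ and
$s=0$ shows that $K_\alpha$ is absorbing.
\end{proof}

The same inequality \eqref{main} yields compactness.

\begin{lem}\label{compact}
Assume \eqref{f1}--\eqref{gcon}. Then $\Phi_\alpha$ is asymptotically compact in
$\ltwo$.
\end{lem}

\begin{proof}
Let $\Psi_\alpha(t_j,q)\xi_j$ be a $D$-sequence; we may assume $t_j\ge1$. Its $j$th
term is $u_j(0)$, where $u_j$ is the solution with factor $z=e^{-\alpha\omega}$ and
$u_j(-t_j)=\xi_j$. Put $v_j=zu_j$, and set $\|\nabla v_j(s)\|=\infty$ on the null set
of times at which $v_j(s)\notin\hone$. By Fatou's lemma and \eqref{main} with $k=0$,
\[
\int_{-1}^0\liminf_{j\to\infty}\|\nabla v_j(s)\|^2\,ds\le e^\lambda R_0<\infty .
\]
Fix one time $s\in(-1,0)$ at which the integrand is finite. The norms $\|v_j(s)\|$
are bounded by \eqref{main}. So, along a subsequence, $v_j(s)$ converges weakly in
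$\hone$ to some $y$. By Rellich's theorem it converges strongly in $L^2$ of every
ball. Since $\rho_k=1$ for $|x|\ge k$, inequality \eqref{main} gives, along this
subsequence,
\[
\limsup_{j\to\infty}\|v_j(s)\|^2\le\int_{|x|<k}y^2\,dx+e^\lambda R_k
\qquad\text{for every }k .
\]
By dominated convergence, $R_k\to0$ as $k\to\infty$. Hence
$\limsup_j\|v_j(s)\|\le\|y\|$, and so $v_j(s)\to y$ strongly in $\ltwo$. By
\eqref{flow}, $u_j(0)$ is the image of $v_j(s)/z(s)$ under the fixed continuous map
$\Phi_\alpha(-s,\sigma_sq)$. Therefore $u_j(0)$ converges along the subsequence.
\end{proof}

We can now state the existence theorem.

\begin{thm}\label{thm1}
Assume \eqref{f1}--\eqref{gcon}. For every $\alpha\in\R$, the cocycle $\Phi_\alpha$
has a unique $\cald$-pullback attractor $\cala_\alpha$ in $\ltwo$. It is contained in
$K_\alpha$, and for all $q=(\tau,\omega)\in\R\times\Omega$,
\[
\cala_\alpha(q)=\Lambda(K_\alpha,q)=\bigcup_{D\in\cald}\Lambda(D,q)
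=\{\gamma(0,q):\gamma\text{ is a $\cald$-complete orbit of }\Phi_\alpha\}.
\]
\end{thm}

\begin{proof}
Apply Proposition \ref{exist}, using Lemmas \ref{absorb} and \ref{compact}.
\end{proof}

Periodicity is read off from the first of these formulas.

\begin{thm}\label{thm2}
Assume \eqref{f1}--\eqref{f3}, and let $g$ be $T$-periodic in time with
$g\in L^2(0,T;\ltwo)$. Then, for every $\alpha\in\R$, $\Phi_\alpha$ has a unique
$\cald$-pullback attractor, and
$\cala_\alpha(\tau+T,\omega)=\cala_\alpha(\tau,\omega)$ for all $\tau\in\R$ and
$\omega\in\Omega$.
\end{thm}

\begin{proof}
For $\delta\in(0,\lambda)$ we have
$I(r)\le(1-e^{-\delta T})^{-1}\int_0^T\|g(s)\|^2ds$. So \eqref{gcon} holds and
Theorem \ref{thm1} applies. Neither \eqref{veq} nor \eqref{ball} changes when $\tau$
is replaced by $\tau+T$. Hence $\Phi_\alpha$ and $K_\alpha$ are $T$-periodic in
$\tau$, and so is $\Lambda(K_\alpha,\cdot)$.
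\end{proof}

\section{Convergence of Tempered Attractors}

For $\alpha=0$, equation \eqref{spde} is deterministic. Neither $\Phi_0$ nor $K_0$
depends on $\omega$, so $\cala_0=\Lambda(K_0,\cdot)$ does not either, and we write it
as $\cala_0(\tau)$. This family is compact, invariant and tempered, and it attracts
every tempered family $\{D(\tau):\tau\in\R\}$. It is therefore the unique tempered
pullback attractor of the deterministic equation. We now show that it is the upper
semicontinuous limit of the random attractors.

\begin{thm}\label{thm3}
Assume \eqref{f1}--\eqref{gcon}. For all $\alpha_0\in\R$, $\tau\in\R$ and
$\omega\in\Omega$,
\[
\lim_{\alpha\to\alpha_0}
\dist\bigl(\cala_\alpha(\tau,\omega),\cala_{\alpha_0}(\tau,\omega)\bigr)=0
\]
in $\ltwo$. In particular,
$\dist(\cala_\alpha(\tau,\omega),\cala_0(\tau))\to0$ as $\alpha\to0$.
\end{thm}

\begin{proof}
We check the two hypotheses of Proposition \ref{usc} with
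$J=[\alpha_0-1,\alpha_0+1]$. For each $s$, the function $e^{-2\alpha\omega(s)}$ is
monotone in $\alpha$. Hence $M_\alpha\le M_{\alpha_0-1}+M_{\alpha_0+1}$ for
$\alpha\in J$, and
\[
\cala_\alpha(q)\subseteq B(q)
:=\{\xi:\|\xi\|^2\le M_{\alpha_0-1}(q)+M_{\alpha_0+1}(q)\}.
\]
The family $B$ is tempered by Lemma \ref{absorb}.

Next fix $t\ge0$, $q\in Q$ and a bounded set $S\subseteq\ltwo$. For $\xi\in S$ put
$v_\alpha(s)=e^{-\alpha\omega(s)}\Phi_\alpha(s,q)\xi$, so that $v_\alpha(0)=\xi$.
Below, $C$ denotes constants independent of $\alpha\in J$ and $\xi\in S$. Since
$\omega$ is bounded on $[0,t]$, Lemma \ref{compare} applies to the factors
$e^{-\alpha\omega}$ and $e^{-\alpha_0\omega}$ with $\varepsilon=C|\alpha-\alpha_0|$.
It gives $\|v_\alpha(t)-v_{\alpha_0}(t)\|^2\le C|\alpha-\alpha_0|$. Also
$\|v_{\alpha_0}(t)\|\le C$ by \eqref{en} with $k=0$. Therefore
\begin{align*}
\|\Phi_\alpha(t,q)\xi-\Phi_{\alpha_0}(t,q)\xi\|
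&\le e^{\alpha\omega(t)}\|v_\alpha(t)-v_{\alpha_0}(t)\|
+\bigl|e^{\alpha\omega(t)}-e^{\alpha_0\omega(t)}\bigr|\,\|v_{\alpha_0}(t)\|\\
&\le C|\alpha-\alpha_0|^{1/2}.
\end{align*}
So the cocycles converge uniformly on bounded sets, and Proposition \ref{usc}
applies.
\end{proof}

\end{document}
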